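\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture-a}{Conjecture A}
\newtheorem*{conjecture-b}{Conjecture B}
\newtheorem*{conjecture-c}{Conjecture C}

\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\prim}[1]{p_{#1}^{\sharp}}

\begin{document}

\title[The jumping champion theorem]{A short proof and a correction of the jumping champion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11N05; Secondary 11P32, 11N36.}
\keywords{Prime gaps; Hardy-Littlewood conjectures; jumping champion; primorials; singular series.}

\begin{abstract}
A jumping champion for $x$ is a most frequent gap between consecutive primes up to $x$. A theorem of Goldston and Ledoan asserts, under Hardy-Littlewood conjectures for prime pairs and triples, that for large $x$ each jumping champion is one of at most two specified primorials. We give a short proof of their entire conclusion, but under somewhat stronger hypotheses. Under their own hypotheses, our argument determines the champion up to a factor $1+o(1)$ and shows that each large primorial is the champion over a long range of $x$. The difference is explained by a false inequality in the original proof, which cannot be repaired from the same inputs: if the primes satisfy the original hypotheses, then so does a subset of the primes whose champions infinitely often fail to be primorials.
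\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1980, Erd\H{o}s and Straus \cite{ES} deduced from the Hardy-Littlewood prime pair conjecture that no gap between consecutive primes remains the most frequent one forever. Write $p_n$ for the $n$th prime and put
\[
N(x,d)=\#\{n\ge2 : p_n\le x,\ p_n-p_{n-1}=d\}.
\]
Following Conway, a value of $d$ that maximizes $N(x,d)$ is called a jumping champion for $x$. In 1999, Odlyzko, Rubinstein and Wolf \cite{ORW} conjectured that, apart from $1$ and $4$, the jumping champions are exactly the primorials $\prim{k}=p_1p_2\cdots p_k$. Goldston and Ledoan \cite{GL1} showed that a uniform prime pair conjecture makes each fixed prime a divisor of all large champions. In a second paper \cite{GL2}, they went on to identify the large champions, assuming their Conjectures A and B on prime pairs and prime triples.

Our purpose is to reach the conclusion of \cite{GL2} by a simpler route. We must say at once that we do not obtain all of it from Conjectures A and B alone, and to that extent we fall short of the theorem as stated there. For the last part of Theorem \ref{thm-main} we add Conjecture C, which is another consequence of the usual quantitative Hardy-Littlewood conjecture. Theorem \ref{thm-barrier} shows why some further input is needed. The three conjectures are stated in the next section.

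Throughout, $L=\log x$ and $\ell=\log\log x$. We fix numbers with $3/4\le a'<b<1<a<b'\le5/4$ and set
\[
I_-=\left[\frac{a'L}{\ell^2},\frac{aL}{\ell^2}\right),\qquad
I=\left[\frac{aL}{\ell^2},\frac{bL}{\ell}\right],\qquad
I_+=\left(\frac{bL}{\ell},\frac{b'L}{\ell}\right].
\]

\begin{theorem}\label{thm-main}
Suppose that Conjectures A and B hold and that $x$ is sufficiently large.
\begin{enumerate}
\item[(i)] Either $I$ contains exactly one primorial, or it contains none and each of $I_-$ and $I_+$ contains exactly one. We call this one primorial, or these two, the candidates for $x$.
\item[(ii)] Every jumping champion $d$ for $x$ satisfies $P\le d\le(1+o(1))P$ for a candidate $P$ having the same number of distinct prime factors as $d$.
\item[(iii)] If $P\le ML/\ell^2$, where $M$ is any fixed number, then $d=P$.
\item[(iv)] If Conjecture C also holds, then $d=P$ in every case. Thus a primorial in $I$ is the only jumping champion, and when $I$ contains no primorial the champions are one or both of the primorials in $I_-$ and $I_+$. There are arbitrarily large $x$ for which both are champions.
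\end{enumerate}
\end{theorem}

Parts (i) and (iv) together give the whole conclusion of the theorem in \cite{GL2}. From the point of view of a single primorial, the result reads as follows.

\begin{corollary}
Suppose that Conjectures A and B hold. Fix $0<\delta<1/2$. Then every sufficiently large primorial $P$ is the only jumping champion whenever
\[
\delta P(\log P)^2\le\log x\le(1-\delta)P(\log P)^2.
\]
If Conjecture C also holds, the lower limit may be reduced to $(1+\delta)P\log P$.
\end{corollary}

Indeed, $\ell\sim\log P$ in either range, so that $P\in I$ if we choose $a=1+\delta/3$ and $b=1-\delta/3$. In the shorter range we also have $P\le(2/\delta)L/\ell^2$.

We now describe the error in the original argument.\footnote{Our references to \cite{GL2} are to its arXiv text. We have not compared the journal version.} The proof of Lemma 4 of \cite{GL2} begins with the claim that the prime pair singular series satisfies $\Sg(d)\le\Sg(\prim{k-1})$ when $\prim{k}<d<2\prim{k}$. This is false: $30<42<60$, yet $\Sg(42)=\frac65\Sg(6)$. For every $k\ge2$, the number $d=\prim{k-1}p_{k+1}$ is a counterexample. Its singular series falls below $\Sg(\prim{k})$ by a proportion of only about $(p_{k+1}-p_k)/p_k^2$, whereas that proof uses a proportion of about $1/p_k$. The error allowed in Conjecture B can swamp so small a margin.

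\begin{theorem}\label{thm-barrier}
Suppose that Conjectures A and B hold. Then there is a set $\cQ$ of primes, omitting $O(x/L^2)$ of the primes up to $x$, with the following properties. Conjectures A and B remain true when only members of $\cQ$ are counted. Yet, for arbitrarily large $x$, the interval $I$ contains a primorial while no most frequent gap between consecutive members of $\cQ$ up to $x$ is a primorial.
\end{theorem}

This does not refute the statement in \cite{GL2}, whose conclusion is expected to hold for the primes. However, $\cQ$ satisfies Conjectures A and B, the prime number theorem and every sieve upper bound valid for the primes. Hence no argument resting only on these facts, as the one in \cite{GL2} does, can prove that statement.

From earlier work we retain the comparison of a champion with a small primorial \cite{ES,GL1} and the truncated inclusion-exclusion of \cite{GL2}. There are two simplifications. First, Lemmas 3, 4 and 5 of \cite{GL2} compare a primorial with all of its rivals, one range at a time. We start instead from a champion, let $k$ be the number of its distinct prime factors, and test a single inequality at $\prim{k+1}$, $\prim{k}$ and $\prim{k-1}$. Second, we evaluate the required singular series average in half a page, with an error so small that short and long gaps need no separate treatment. The proof of Theorem \ref{thm-main} occupies Sections \ref{sec-ie} to \ref{sec-ss}. Its only outside ingredients are the prime number theorem, Mertens's estimate $\prod_{p\le z}p/(p-1)\ll\log z$, and the standard upper bound sieve.

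\section{The Hardy-Littlewood hypotheses}

For a set $\cH$ of $r$ integers, let $\pi(x;\cH)$ count the integers $n\le x$ such that $n-h$ is prime for every $h\in\cH$. Hardy and Littlewood \cite{HL} predicted that this is about $\Sg(\cH)x/L^r$, where
\[
\Sg(\cH)=\prod_p\left(1-\frac1p\right)^{-r}\left(1-\frac{\nu_{\cH}(p)}{p}\right)
\]
and $\nu_{\cH}(p)$ is the size of the image of $\cH$ modulo $p$. For positive even $d$, we have
\begin{equation}\label{eq-pair}
\Sg(d):=\Sg(\{0,d\})=\Sg(2)\prod_{\substack{p\mid d\\p>2}}\left(1+\frac1{p-2}\right),\qquad \Sg(2)=1.32\ldots.
\end{equation}
If $\Sg(\cH)=0$, there is a prime $p$ that always divides one of the numbers $n-h$, and so $\pi(x;\cH)\le r$. In this notation, the hypotheses of \cite{GL2} are as follows.

\begin{conjecture-a}
Uniformly for even $d$ with $2\le d\le L^2$,
\[
\pi(x;\{0,d\})=\Sg(d)\frac{x}{L^2}\left(1+o(\ell^{-2})\right).
\]
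\end{conjecture-a}

\begin{conjecture-b}
Uniformly for even $h$ and $d$ with $2\le h<d\le L^2$ and $\Sg(\{0,h,d\})\ne0$,
\[
\pi(x;\{0,h,d\})=\Sg(\{0,h,d\})\frac{x}{L^3}(1+o(1)).
\]
\end{conjecture-b}

Let $\eta=\eta(x)$ be the largest absolute value of the relative error in the last formula, so that Conjecture B says that $\eta\to0$.

We use the following sieve bound \cite[Theorem 5.7]{HR}. For fixed $r$ and $y\to\infty$, uniformly in $v\ge0$ and in $r$-element sets $\cH\subset[-y,y]$,
\begin{equation}\label{eq-sieve}
\pi(v+y;\cH)-\pi(v;\cH)\le(2^rr!+o(1))\Sg(\cH)\frac{y}{(\log y)^r}+r.
\end{equation}
The last term covers the case $\Sg(\cH)=0$. In particular, there is a constant $K\ge1$ such that, for large $x$,
\begin{equation}\label{eq-K}
\pi(x;\cH)\le K\Sg(\cH)\frac{x}{L^4}+4\qquad(0\in\cH\subset[0,L^2],\ |\cH|=4).
\end{equation}
Unconditionally, we may take $K=385$. Our additional hypothesis is this.

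\begin{conjecture-c}
We have $\eta=o(1/\ell)$, and \eqref{eq-K} holds with some $K<8$.
\end{conjecture-c}

For comparison, the Hardy-Littlewood conjecture with a power-saving error term would give $\eta=O(1/L)$ and allow any $K>1$.

\section{Inclusion-exclusion for prime gaps}\label{sec-ie}

Put $F(d)=N(x,d)L^2/x$. The next lemma turns the hypotheses into bounds for $F(d)$.

\begin{lemma}\label{lem-gaps}
Suppose that Conjectures A and B hold. Let $d\le L^2$ be even, let $1\le D\le\min(d,L)$, and put $t=D/L$. Then, uniformly,
\begin{align}
F(d)&\le\Sg(d)\left(1-t+\eta t+\tfrac12Kt^2+o(\ell^{-2})\right),\label{eq-upper}\\
F(d)&\ge\Sg(d)\left(1-t-\eta t+o(\ell^{-2})\right)\qquad\text{if $D=d$}.\label{eq-lower}
\end{align}
\end{lemma}

The proof depends on an unconditional average, which we establish in Section \ref{sec-ss}.

\begin{lemma}\label{lem-average}
Let $z\ge4$, let $\cH\subset[0,z]$ consist of two or three integers, and let $1\le D\le z$. Then, with an absolute implied constant,
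\[
\sum_{\substack{0<h<D\\h\notin\cH}}\Sg(\cH\cup\{h\})=\Sg(\cH)\left(D+O((\log z)^6)\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-gaps}]
For each pair of primes $p-d$ and $p$ with $p\le x$, let $m$ be the number of primes in $(p-D,p)$. The pair can be consecutive only if $m=0$, and the converse holds when $D=d$. For every integer $m\ge0$,
\[
1-m\le\mathbf{1}_{m=0}\le1-m+\tfrac12m(m-1).
\]
Let $T$ and $U$ be the sums of $m$ and of $m(m-1)$ over all the pairs. Then $N(x,d)\le\pi(x;\{0,d\})-T+U/2$, and $N(x,d)\ge\pi(x;\{0,d\})-T$ if $D=d$.

We apply Lemma \ref{lem-average} with $z=L^2$, once after Conjecture B and twice after \eqref{eq-K}. For some $\theta$ with $|\theta|\le1$, this gives
\begin{align}
T&=\sum_{0<h<D}\pi(x;\{0,h,d\})=\Sg(d)\frac{x}{L^2}\left(t+\theta\eta t+O(\ell^6/L)\right),\label{eq-T}\\
U&=\sum_{\substack{0<h,h'<D\\h\ne h'}}\pi(x;\{0,h,h',d\})\le\Sg(d)\frac{x}{L^2}\left(Kt^2+O(\ell^6/L)\right).\label{eq-U}
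\end{align}
The triples with vanishing singular series and the term $4$ in \eqref{eq-K} contribute $O(L^2)$, which is absorbed by the error terms. Conjecture A now yields \eqref{eq-upper} and \eqref{eq-lower}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

The prime number theorem gives
\begin{equation}\label{eq-pnt}
\log\prim{k}\sim p_k\sim p_{k+1}\sim\log\prim{k+1}.
\end{equation}
Hence consecutive primorials of size $L^{1+o(1)}$ have ratio $(1+o(1))\ell$.

\begin{proof}[Proof of part (i)]
The endpoints of $I$ have ratio $(b/a)\ell$, and those of $I_\pm$ have bounded ratio. So each of the three intervals contains at most one primorial. If $I$ contains none, there is a $k$ with $\prim{k}<aL/\ell^2$ and $\prim{k+1}>bL/\ell$. Then $\prim{k}\ge(b+o(1))L/\ell^2$ and $\prim{k+1}\le(a+o(1))L/\ell$. As $a'<b$ and $a<b'$, these primorials lie in $I_-$ and $I_+$.
\end{proof}

\begin{proof}[Proof of part (ii)]
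Let $d$ be a jumping champion for $x$. We first show that $d=o(L)$. Let $R=\prim{j}$ be the largest primorial not exceeding $L/\ell$, so that $p_j\sim\ell$. By \eqref{eq-lower},
\[
F(d)\ge F(R)\ge(1+o(1))\Sg(R)>1.
\]
At most one gap is odd, and $dN(x,d)\le x$ because gaps do not overlap. Therefore $d$ is even and $d<L^2$. It follows that $d$ has at most $2\ell/\log p_j$ prime factors greater than $p_j$, and \eqref{eq-pair} gives
\[
\Sg(d)\le\Sg(R)(1+1/p_j)^{2\ell/\log p_j}=(1+o(1))\Sg(R).
\]
Take $D=\min(d,L/K)$ in \eqref{eq-upper}. Then $Kt^2\le t$, so $F(d)\le\Sg(R)(1-t/2+o(1))$. Comparison with the lower bound for $F(d)$ forces $t=o(1)$, that is, $d=o(L)$.

For any positive even $e=o(L)$, Lemma \ref{lem-gaps} shows that
\[
\log F(e)=\log\Sg(e)-(1+o(1))\frac eL+o(\ell^{-2}).
\]
This applies to $d$ as well, and so the inequality $F(d)\ge F(e)$ becomes
\begin{equation}\label{eq-test}
(1+o(1))\frac dL-(1+o(1))\frac eL\le\log\frac{\Sg(d)}{\Sg(e)}+o(\ell^{-2}).
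\end{equation}

Let $k$ be the number of distinct prime factors of $d$, and put $P=\prim{k}$. The $i$th smallest of these factors is at least $p_i$, so that
\[
P\le d\qquad\text{and}\qquad\Sg(d)\le\Sg(P).
\]
We make three choices of $e$.

First, take $e=\prim{k+1}$. If $e\le L/\ell$, then \eqref{eq-test} applies, and the logarithm in it is at most $-1/p_{k+1}\le-1/p_j\sim-1/\ell$. Hence $e\ge(1+o(1))L/\ell$, a bound that is trivial if $e>L/\ell$. Since $P\le L$, it follows from \eqref{eq-pnt} that $p_k\sim p_{k+1}\sim\ell$, and thus $P\ge(1+o(1))L/\ell^2$.

Next, take $e=P$. The logarithm is at most $0$, and the error $o(\ell^{-2})$ is now known to be $o(P/L)$. Hence $d\le(1+o(1))P$.

Last, take $e=\prim{k-1}=o(d)$. The logarithm is at most $1/(p_k-2)\sim1/\ell$. Hence $d\le(1+o(1))L/\ell$. Altogether,
\begin{equation}\label{eq-window}
d\sim P\qquad\text{and}\qquad(1+o(1))\frac{L}{\ell^2}\le P\le(1+o(1))\frac{L}{\ell}.
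\end{equation}

If $P$ lies below $I$, then \eqref{eq-window} places $P$ in $I_-$ and the next primorial above $I$. If $P$ lies above $I$, it places $P$ in $I_+$ and the previous primorial below $I$. In every case, $P$ is a candidate.
\end{proof}

\begin{proof}[Proof of parts (iii) and (iv)]
Suppose that $d\ne P$, and put
\[
g=p_{k+1}-p_k\ge2,\qquad u=P\ell/L\le1+o(1).
\]
As $P<d<2P$, the primorial $P$ does not divide $d$. So the largest of the $k$ prime factors of $d$ is at least $p_{k+1}$, whence
\begin{equation}\label{eq-rival}
\frac dP\ge1+\frac{g}{p_k}\qquad\text{and}\qquad
\frac{\Sg(d)}{\Sg(P)}\le1-\gamma,
\end{equation}
where
\[
\gamma=1-\frac{(p_{k+1}-1)(p_k-2)}{(p_{k+1}-2)(p_k-1)}=\frac{g}{(p_{k+1}-2)(p_k-1)}\sim\frac{g}{\ell^2}.
\]
Let $s=P/L$ and $t=d/L$. Since $F(P)\le F(d)$, Lemma \ref{lem-gaps} gives
\[
1-s-\eta s+o(\ell^{-2})\le(1-\gamma)\left(1-t+\eta t+\tfrac12Kt^2+o(\ell^{-2})\right),
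\]
and therefore
\[
(1+o(1))\gamma+(t-s)\le\eta(s+t)+\tfrac12Kt^2+o(\ell^{-2}).
\]
Here $t\sim s=u/\ell$ and $t-s\ge sg/p_k\sim gu/\ell^2$. Multiplying by $\ell^2$, and using $g\ge2$ to absorb the last error, we arrive at
\begin{equation}\label{eq-final}
(1+o(1))\,g\,(1+u)\le2\eta\ell u+\tfrac12Ku^2.
\end{equation}

In part (iii) we have $u\le M/\ell$, so the right-hand side tends to $0$, which is impossible. In part (iv) we have $\eta\ell\to0$ and $K<8$, so that
\[
g\le\frac{Ku^2}{2(1+u)}+o(1)\le\frac K4+o(1)<2,
\]
which is again impossible. Thus $d=P$ in both parts.

It remains to produce the ties in part (iv). Define $x_k$ by
\begin{equation}\label{eq-xk}
\log x_k=2\prim{k}\log\prim{k}.
\end{equation}
At $x=x_k$ we have $\prim{k}\sim L/(2\ell)$, so for large $k$ this primorial lies in $I$ and is the only champion. As $x$ increases from $x_k$ to $x_{k+1}$, the counts $N(x,d)$ rise in unit steps, one count at a time. At the first $x$ where $\prim{k}$ is no longer the only champion, it is therefore tied with another gap. Both champions are candidates, so they are the primorials in $I_-$ and $I_+$.
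\end{proof}

We remark that the quadruple half of Conjecture C is seldom needed. Assume only Conjecture A and $\eta=o(1/\ell)$, and take $K=385$. Then \eqref{eq-final} still forces $d=P$ whenever $P\le L/(10\ell)$, and also whenever $p_{k+1}-p_k>96$. By \eqref{eq-sieve} with $r=2$, the latter condition fails only for a set of indices $k$ of density zero.

\section{Proof of Lemma \ref{lem-average}}\label{sec-ss}

Averages of the singular series with both endpoints fixed were evaluated by Odlyzko, Rubinstein and Wolf \cite{ORW}. Goldston and Ledoan \cite{GL2} treat them by a method of Ford \cite{Ford}, which saves a factor $\log\log D$, and they announce a power saving by a more elaborate method. Recently, U\u{g}urdo\u{g}an \cite{Ug} found the second term for triples whose endpoints differ by $3\cdot2^k$. We combine Pintz's observation \cite{Pintz} that each Euler factor of $\Sg(\cH\cup\{h\})/\Sg(\cH)$ has mean $1$ in $h$ with the expansion over squarefree moduli used by Gallagher \cite{Gal}. The trivial bound for an incomplete period then turns out to be enough for every modulus.

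\begin{proof}[Proof of Lemma \ref{lem-average}]
If $\Sg(\cH)=0$, all the terms vanish. Otherwise, write
\[
\frac{\Sg(\cH\cup\{h\})}{\Sg(\cH)}=\prod_p(1+f_p(h))\qquad(h\notin\cH),
\]
where, for every integer $h$ and with $\nu=\nu_{\cH}(p)<p$,
\[
f_p(h)=\begin{cases}
\dfrac1{p-1},&\text{if $h$ is congruent to an element of $\cH$ modulo $p$;}\\[2ex]
-\dfrac{\nu}{(p-1)(p-\nu)},&\text{otherwise.}
\end{cases}
\]
These values are taken on $\nu$ and $p-\nu$ residue classes, respectively. Hence
\[
\sum_{h\bmod p}f_p(h)=0\qquad\text{and}\qquad\sum_{h\bmod p}|f_p(h)|=\frac{2\nu}{p-1}\le\frac6{p-1}.
\]

For squarefree $q>1$, put $f_q=\prod_{p\mid q}f_p$. By the Chinese remainder theorem, $f_q$ sums to $0$ over each period of length $q$. Discarding complete periods, we get
\[
\Bigl|\sum_{0<h<D}f_q(h)\Bigr|\le\sum_{h\bmod q}|f_q(h)|\le\prod_{p\mid q}\frac6{p-1}.
\]
Now multiply out the finite product $G(h)=\prod_{p\le z}(1+f_p(h))\ge0$. By Mertens's estimate,
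\[
\sum_{0<h<D}G(h)=D+O\Bigl(\prod_{p\le z}\Bigl(1+\frac6{p-1}\Bigr)\Bigr)=D+O((\log z)^6).
\]
Each term with $h\in\cH$ equals $\prod_{p\le z}p/(p-1)\ll\log z$ and may be dropped. Any other $h$ in the sum is incongruent to all elements of $\cH$ modulo every prime $p>z$, so that $\prod_{p>z}(1+f_p(h))=1+O(1/z)$. Since $D\le z$, restoring these factors changes the sum by $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm-barrier}}

The plan is to create extra gaps of length $\prim{k-1}p_{k+1}$ by deleting the middle members of a few prime triples. We shall use the bounds
\begin{equation}\label{eq-crude}
1\ll\Sg(\cH)\ll\ell^{r-1},
\end{equation}
valid when $\cH$ has $r\le4$ elements, diameter at most $3L^2$, and $\Sg(\cH)\ne0$. For the upper bound, note that each Euler factor is at most $(1-1/p)^{1-r}$, and is at most $1$ when $p>3L^2$. For the lower bound, which needs no restriction on the diameter, each factor is at least $1/p$ and at least $1-O(p^{-2})$.

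\begin{proof}[Proof of Theorem \ref{thm-barrier}]
Let $k$ be large, let $x=x_k$ be given by \eqref{eq-xk}, and put
\[
P=\prim{k},\qquad d=\prim{k-1}p_{k+1},\qquad Y=\Sg(d)\,\frac{x}{L^2}\cdot\frac dL.
\]
Then $P\in I$ and $P<d\sim P\sim L/(2\ell)$, and \eqref{eq-crude} gives $x/(\ell L^2)\ll Y\ll x/L^2$. Equality holds in \eqref{eq-rival}, and $\gamma=o(1/\ell)$ by \eqref{eq-pnt}. Lemma \ref{lem-gaps} therefore shows that
\[
N(x,P)-N(x,d)=o(Y).
\]

Call a prime \emph{central} if its two neighboring primes differ by $d$. We use \eqref{eq-T} and \eqref{eq-U} with $D=d$ and with $y$ in place of $x$, together with the inequalities $m-m(m-1)\le\mathbf{1}_{m=1}\le m$. They show that, uniformly for $x/2\le y\le x$, there are $(y/x+o(1))Y$ central primes whose upper neighbor is at most $y$. Let $\cE_k$ be the set of central primes whose upper neighbor lies in $((1-\varepsilon)x,x]$. We choose $\varepsilon=\varepsilon_k\ge1/\ell$ tending to $0$ so slowly that
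\begin{equation}\label{eq-choice}
|\cE_k|\sim\varepsilon Y\qquad\text{and}\qquad N(x,P)-N(x,d)=o(\varepsilon Y).
\end{equation}

We claim that, uniformly for integers $e$ with $0<|e|\le2L^2$,
\begin{equation}\label{eq-few}
\#\{q\in\cE_k:q+e\text{ is prime}\}\ll\ell^3x/L^3=o(\varepsilon Y).
\end{equation}
Indeed, the upper neighbor of such a $q$ is counted by $\pi(x;\{0,h,d,h-e\})$ for some $h$ with $0<h<d$. This set has four elements, except for at most two values of $h$, when it has three. By \eqref{eq-sieve} and \eqref{eq-crude}, the total is $O(d\ell^3x/L^4+\ell^2x/L^3)$, as claimed.

Now delete $\cE_k$ from the primes. Every new gap spans a central prime and so has length at least $d>P$. Hence the number of gaps of length $P$ does not increase. On the other hand, each old gap of length $d$ survives, and each member of $\cE_k$ leaves a new one, unless an endpoint has been deleted. By \eqref{eq-few} with $e=\pm d$, there are $o(\varepsilon Y)$ such exceptions. In view of \eqref{eq-choice}, the gaps of length $d$ up to $x$ now outnumber those of length $P$ by at least $(1+o(1))\varepsilon Y$.

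Next, we check that the deletion respects Conjectures A and B at every height $y$. Nothing changes if $y<x/2$. If $x/2\le y\le xL^2$, the differences concerned are at most $2L^2$. By \eqref{eq-few}, each pair count then drops by $O(\ell^3x/L^3)$, which is within the error of Conjecture A. The largest member of a lost triple lies in a fixed interval of length $2\varepsilon x$. By \eqref{eq-sieve}, each triple count with $\Sg(\cH)\ne0$ drops by $O(\varepsilon\Sg(\cH)x/L^3)$, which is within the error of Conjecture B. If $y>xL^2$, every count drops by at most $3|\cE_k|\ll x/L^2=o(y/(\log y)^3)$, which both conjectures allow.

Finally, let $\cQ$ be the set of primes lying in none of the sets $\cE_k$ with $k$ large. These sets have $O(x_k/(\log x_k)^2)$ elements and lie in $(x_k/2,x_k)$, and $x_{k+1}\ge x_k^2$. This gives the stated bound for the omitted primes. At heights $x_k/2\le y<x_{k+1}/2$, the sets after $\cE_k$ have no effect, while those before it alter each count of gaps, pairs or triples by $O(\sqrt{x_k})$. Thus $\cQ$ satisfies Conjectures A and B, and $\prim{k}$ is not one of its most frequent gaps up to $x_k$.

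Being a set of primes, $\cQ$ also satisfies \eqref{eq-K}. The proofs of Lemma \ref{lem-gaps} and of part (ii) of Theorem \ref{thm-main} therefore apply to it unchanged. Since $\prim{k}$ is the only candidate for $x_k$, each most frequent gap of $\cQ$ up to $x_k$ is asymptotic to $\prim{k}$. As it differs from $\prim{k}$, it is not a primorial.
\end{proof}

\end{document}
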